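# Harmonic Gauss maps in Lie sphere and projective geometry: a short proof

Claude

*Autonomous unpublished manuscript*

**Summary.** Burstall and Hertrich-Jeromin proved that a Legendre surface in the space of lines of a 4-quadric is critical for its Willmore energy exactly when its conformal Gauss map is harmonic. We give a simpler proof, in which the Gauss map is never varied. Its two partial derivatives supply Lagrange multipliers for the first order equations of the focal surfaces, and one integration by parts then gives the first variation.

2020 Mathematics Subject Classification: 53C43 (primary), 58E20, 53A20, 53A40 (secondary)

## 1. Introduction

It is valuable to know that a variational problem for surfaces is governed by a harmonic Gauss map, because spectral deformations and dressing transformations then come with it. The model case is that of Willmore surfaces [1]. Burstall and Hertrich-Jeromin [3] established the same principle for two classical functionals of Lie sphere and projective geometry. The aim of this note is to simplify the proof of their theorem.

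The first functional, due to Blaschke [1], is defined for an umbilic-free immersion $\mathfrak f:M^2\to\mathbb R^3$. In curvature line coordinates $u,v$, with principal curvatures $\kappa_1,\kappa_2$, it reads
$$L_{\rm Lie}(\mathfrak f)=\int_M\frac{\partial_u\kappa_1\,\partial_v\kappa_2}{(\kappa_1-\kappa_2)^2}\,du\wedge dv .$$

The second, studied by Thomsen [12], is defined for an immersion $\mathfrak f:M^2\to\mathbb RP^3$ with non-degenerate second fundamental form. In real or complex conjugate asymptotic coordinates, a lift to $\mathbb R^4$ satisfies
$$\mathfrak f_{uu}\equiv p\,\mathfrak f_v \pmod{\mathfrak f,\mathfrak f_u},\qquad \mathfrak f_{vv}\equiv q\,\mathfrak f_u \pmod{\mathfrak f,\mathfrak f_v},$$
and one sets
$$L_{\rm proj}(\mathfrak f)=\int_M pq\,du\wedge dv .$$

Critical points under compactly supported variations are called *Lie minimal* and *projectively minimal*, respectively. The results of [3] are these.

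**1. Theorem.** *Lie minimality of $\mathfrak f:M^2\to\mathbb R^3$ is equivalent to harmonicity of its congruence of Lie cyclides.*

**2. Theorem.** *Projective minimality of $\mathfrak f:M^2\to\mathbb RP^3$ is equivalent to harmonicity of its congruence of Lie quadrics.*

Both are cases of the main theorem of [3], which is Theorem 5 below: a Legendre surface $f$ is critical for the energy of its conformal Gauss map $S$ if and only if $S$ is harmonic. We prove it in full, for both signatures, for real and complex conjugate parameters, and with no restriction on the zeros of $pq$.

The proof in [3] has three stages. It varies the energy of $S$ together with the conformal structure, and uses conformality of $S$ to discard the latter contribution. It then analyses the tension field by means of the Levi-Civita connection of the Grassmannian, and rewrites the variation in terms of a contact form. Finally it produces test variations as flows of contact Hamiltonians. The later treatments that we know take the variational part as given. Musso [11] quotes it from [3] and computes the tension field in a normal frame, while Kobayashi [10] and Inoguchi–Kobayashi [9] compare the harmonic map equation with the classical Euler–Lagrange equation.¹⁾

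Our argument rests on one observation. The density is the product $pq$ of two coefficients in a first order linear system for the focal surfaces $l,s$. The derivative of $S$ is encoded by two vectors $a,b$, and $S$ is harmonic precisely when $(a,b)$ solves the *adjoint* system. Pairing the linearized system with $(a,b)$ therefore gives the first variation, and with it both directions of the theorem. Test variations come from moving a single sphere (or line) congruence and taking its envelope. We need neither the first variation formula for harmonic maps, nor conformality of $S$, nor any computation with connections, nor contact flows.

The setting, the definitions and the dictionary in Section 5 are those of [3]. The lemma of Section 3 and the formula for the energy density are also found there, as is the fact that the tension field has only one component. Our identity $P_{uv}=P_{vu}$ plays the part of their Codazzi equation. All of these are proved afresh below. The linear system for $l,s$ is classical [2], and Ferapontov [7], [8] has exploited it as a Dirac equation. Envelopes are classical too [1], and a related use of auxiliary first order fields occurs in the Gross–Neveu formulation of sigma models [4]. What we believe to be new is the computation of the first variation from the adjoint system.

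Section 2 fixes notation and Sections 3 and 4 contain the proof. Section 5 deduces Theorems 1 and 2, and Section 6 recovers the classical Euler–Lagrange equation.

¹⁾ The computation in [6] treats $\kappa_1,\kappa_2$ as unconstrained functions of fixed coordinates, which is a different variational problem.

## 2. Legendre surfaces and their focal surfaces

Let $(m,n)$ be $(4,2)$ or $(3,3)$, and extend the inner product of $\mathbb R^{m,n}$ bilinearly to $\mathbb C^6$. Let $Z$ be the manifold of null 2-planes in $\mathbb R^{m,n}$. We regard a smooth map $f:M^2\to Z$ as a subbundle of $M\times\mathbb R^{m,n}$, complexified where necessary.

**Definition.** *The map $f$ is Legendre if $\langle d\sigma,\rho\rangle=0$ for one, and hence every, local frame $\sigma,\rho$ of $f$.*

Sections of a Legendre map have their derivatives in $f^\perp$. So each tangent vector $X$ gives a linear map between planes,
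$$f_X:f\to f^\perp/f,\qquad \sigma\mapsto d_X\sigma \bmod f,$$
and $X\mapsto\det f_X$ is a quadratic form, defined up to scale.

**Assumption.** *As in [3], this conformal structure on $M$ is non-degenerate. We write $(u,v)$ for local null coordinates,²⁾ and put $\varepsilon=1$ if they are real and $\varepsilon=i$ if they are complex conjugate.*

Thus $f_u$ and $f_v$ are singular while $f_u+f_v$ is invertible. Hence both have rank one, their kernels are distinct, and so are their images. The *focal surfaces* are local sections $l$ and $s$ spanning $\ker f_u$ and $\ker f_v$. We take them real if $\varepsilon=1$, and take $s=\bar l$ if $\varepsilon=i$. Then $l,s$ is a frame of $f$, the pair $l_v,s_u$ is a frame of $f^\perp/f$, and there are functions $\alpha,\beta,p,q$ with
$$l_u=\alpha l+ps,\qquad s_v=ql+\beta s. \tag{1}$$

²⁾ For the Gauss map and the energy to be globally defined, $M$ must be oriented and its two null directions labelled. We take this to be so; locally it is no restriction.

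## 3. The conformal Gauss map

**Definition.** *The conformal Gauss map of $f$ is $S=\operatorname{span}\{l,l_v,l_{vv}\}$.*

**Lemma.** *$S$ is non-degenerate of rank 3, and $S^\perp=\operatorname{span}\{s,s_u,s_{uu}\}$. Moreover, $\partial_u$ takes sections of $S$ into $S+\mathbb Cs$, and $\partial_v$ takes sections of $S^\perp$ into $S^\perp+\mathbb Cl$.*

*Proof.* Differentiate the first equation of (1) twice in $v$, using the second to eliminate $s_v$. This shows that the $u$-derivatives of $l,l_v,l_{vv}$ lie in $S+\mathbb Cs$. Consequently, if a section $\rho$ is orthogonal to $S$ and to $s$, then $\rho_u\perp S$.

Now $s\perp l,l_v$, and $\langle s,l_{vv}\rangle=-\langle s_v,l_v\rangle=0$ because $s_v\in f$. Taking $\rho=s$ and then $\rho=s_u$ gives $s,s_u,s_{uu}\perp S$.

In particular $l_v,s_u$ is an orthogonal frame of the non-degenerate bundle $f^\perp/f$, so $\langle l_v,l_v\rangle\ne0$. Since $\langle l,l\rangle=\langle l,l_v\rangle=0$ and $\langle l,l_{vv}\rangle=-\langle l_v,l_v\rangle$, the Gram determinant of $l,l_v,l_{vv}$ is $-\langle l_v,l_v\rangle^3\neq0$. The remaining claims follow on exchanging $(u,l)$ with $(v,s)$. ◁

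We have $\bar S=S$ if $\varepsilon=1$, and $\bar S=S^\perp$ if $\varepsilon=i$. Let $\mathcal G$ be the Grassmannian of non-degenerate 3-planes in $\mathbb C^6$ with this reality property, and represent $S$ by the orthogonal projection $P$ onto it. This embeds $\mathcal G$ in the flat space $\frac12+\varepsilon\operatorname{Sym}(\mathbb R^{m,n})$. The inner product $-\frac12\operatorname{tr}AB$ on that space induces the symmetric space metric used in [3].

The tangent vectors to $\mathcal G$ at $S$ exchange $S$ and $S^\perp$, and the normal vectors preserve both. A map into a pseudo-Riemannian submanifold of a flat space is harmonic when its Laplacian is normal. So *$S$ is harmonic if and only if $P_{uv}$ preserves $S$ and $S^\perp$.*

For $x,y\in\mathbb C^6$, let $x\odot y$ denote the symmetric endomorphism $z\mapsto\langle x,z\rangle y+\langle y,z\rangle x$.

**3. Proposition.** *There are sections $a$ of $S$ and $b$ of $S^\perp$, and a function $\tau$, such that*
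$$P_u=a\odot s,\qquad P_v=-\,b\odot l,\qquad \langle a,l\rangle=p,\qquad\langle b,s\rangle=q, \tag{2}$$
$$a_v+\beta a+pb=\tau l,\qquad b_u+\alpha b+qa=-\tau s. \tag{3}$$
*The map $S$ is harmonic if and only if $\tau=0$.*

*Proof.* For a section $\sigma$ of $S$, differentiating $P\sigma=\sigma$ gives $P_u\sigma=(1-P)\sigma_u$. By the lemma this is a multiple of $s$, so it equals $\langle a,\sigma\rangle s$ for a unique section $a$ of $S$. Taking $\sigma=l$ gives $\langle a,l\rangle=p$. Both $P_u$ and $a\odot s$ are symmetric and exchange $S$ with $S^\perp$. They agree on $S$, so they are equal. The same argument for $1-P$ and $\partial_v$ completes (2).

By (1) and (2),
$$0=(P_u)_v-(P_v)_u=(a_v+\beta a+pb)\odot s+(b_u+\alpha b+qa)\odot l .$$
Read as an identity of quadratic forms, this equates two products of linear forms. As $l$ and $s$ are independent, unique factorization gives (3).

Finally,
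$$P_{uv}=(a\odot s)_v=\tau\,l\odot s+q\,a\odot l-p\,b\odot s .$$
The last two terms preserve $S$ and $S^\perp$, while $l\odot s$ is non-zero and exchanges them. ◁

## 4. The variational problem

**Definition.** *The Willmore energy of $f$ is $W(f)=\frac12\int_M\langle dS\wedge\star dS\rangle$, where $\star du=\varepsilon\,du$ and $\star dv=-\varepsilon\,dv$. We call $f$ $W$-minimal if $W$ is stationary under all compactly supported variations of $f$ through Legendre maps.*

As usual, the variation of $W$ is computed on a compact set containing the support. From (2) we get $\langle S_u,S_v\rangle=-\frac12\operatorname{tr}P_uP_v=\langle a,l\rangle\langle b,s\rangle=pq$, so that
$$W(f)=-\varepsilon\int_M\omega,\qquad \omega=pq\,du\wedge dv. \tag{4}$$

Let $f_t$ be a compactly supported Legendre variation of $f=f_0$. For small $t$ it satisfies our assumption. Its null directions are simple roots of a quadratic form, so they depend smoothly on $t$, and we may choose the focal surfaces to do so too. A dot denotes $\partial/\partial t$ at $t=0$.

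**4. Proposition.** $\displaystyle\ \dot W=-2\varepsilon\int_M\tau\,\langle\dot l,s\rangle\,du\wedge dv.$

*Proof.* Keep the null coordinates $(u,v)$ of $f$ fixed. The null directions of $f_t$ are spanned by $X=\partial_u+\mu\partial_v$ and $Y=\partial_v+\nu\partial_u$, where $\mu=\nu=0$ at $t=0$. With all quantities now depending on $t$, (1) becomes
$$l_u+\mu l_v=\alpha l+ps,\qquad s_v+\nu s_u=ql+\beta s. \tag{5}$$
Rescaling $X$ or $Y$ rescales $p$ or $q$ by the same factor, so (4), applied to $f_t$, gives $\omega_t(X,Y)=pq$. Thus $\omega_t=pq\,(1-\mu\nu)^{-1}du\wedge dv$, and since $\mu\nu=O(t^2)$,
$$\dot\omega=(\dot pq+p\dot q)\,du\wedge dv .$$

Differentiate (5) at $t=0$, and pair the first equation with $b$ and the second with $a$. Since $b\perp l,l_v$ and $a\perp s,s_u$, the terms in $\dot\mu,\dot\nu,\dot\alpha,\dot\beta$ drop out, leaving
$$\dot pq=\langle\dot l_u-\alpha\dot l-p\dot s,\,b\rangle,\qquad p\dot q=\langle\dot s_v-\beta\dot s-q\dot l,\,a\rangle .$$
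Add these, and use (3) and $\langle\dot s,l\rangle=-\langle\dot l,s\rangle$:
$$\begin{aligned}
\dot pq+p\dot q&=\langle\dot l,b\rangle_u+\langle\dot s,a\rangle_v-\langle\dot l,\,b_u+\alpha b+qa\rangle-\langle\dot s,\,a_v+\beta a+pb\rangle\\
&=\langle\dot l,b\rangle_u+\langle\dot s,a\rangle_v+2\tau\langle\dot l,s\rangle .
\end{aligned}$$
That is,
$$\dot\omega=d\theta+2\tau\langle\dot l,s\rangle\,du\wedge dv,\qquad \theta=\langle\dot l,b\rangle\,dv-\langle\dot s,a\rangle\,du .$$

The form $\theta$ is globally defined. Indeed, by (2), $b\,dv$ does not depend on the coordinates and scales inversely to $l$, whereas $\dot l \bmod l$ scales like $l$, and $b\perp l$. The other term is treated in the same way. Off the support of the variation we have $\dot l\parallel l$ and $\dot s\parallel s$, so $\theta=0$ there. Stokes' theorem completes the proof. ◁

It remains to see that $\langle\dot l,s\rangle$ can be prescribed.

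**Lemma.** *Each point of $M$ has a neighbourhood $U$, carrying a nowhere vanishing function $h$, with this property: for every real $g\in C^\infty_c(U)$ there is a Legendre variation, supported in $\operatorname{supp}g$, with $\langle\dot l,s\rangle=gh$.*

*Proof.* The section $\sigma=l+s$ is real and null. Modulo $f$ we have $\sigma_u\equiv s_u$ and $\sigma_v\equiv l_v$, so $d\sigma(TM)$ is a non-degenerate 2-plane. Its orthogonal complement $N$ contains $f$, and therefore has signature $(2,2)$.

In such a space a non-zero null vector $\sigma$ lies in exactly two null 2-planes. They correspond to the two null lines of the Lorentz plane $\sigma^\perp/\mathbb R\sigma$, and so depend smoothly on the data. Here one of them is $f$; write the other locally as $\operatorname{span}\{\sigma,\hat\sigma\}$. Then $h=\langle\hat\sigma,s\rangle$ has no zeros, for otherwise $f$ and $\hat\sigma$ would span a null 3-plane in $N$.

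Put $\sigma_t=\sigma+tg\hat\sigma$, which is again null. For small $t$, the space $N_t=d\sigma_t(TM)^\perp$ still has signature $(2,2)$, and it contains $\sigma_t$. Of the two null planes in $N_t$ through $\sigma_t$, let $f_t$ be the one that continues $f$. It is Legendre because $d\sigma_t\perp f_t$, and it equals $f$ off $\operatorname{supp}g$. Finally, $\sigma_t$ is a combination of $l_t$ and $s_t$ whose coefficients are $1$ at $t=0$, and $\langle\dot s,s\rangle=0$. Hence $\langle\dot l,s\rangle=\langle\dot\sigma,s\rangle=gh$. ◁

If $\tau=0$, then $f$ is $W$-minimal by Proposition 4. Conversely, if $f$ is $W$-minimal, then Proposition 4 and the lemma give $\int_U g\,h\tau\,du\wedge dv=0$ for every real $g\in C_c^\infty(U)$, whence $\tau=0$. In view of Proposition 3, we have proved:

**5. Theorem** (Burstall and Hertrich-Jeromin [3]). *Let $f:M^2\to Z$ be a Legendre map with non-degenerate conformal structure. Then $f$ is $W$-minimal if and only if its conformal Gauss map $S:M\to\mathcal G$ is harmonic.*

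## 5. Implications

To obtain Theorems 1 and 2 we need only match the functionals, the variations and the Gauss maps.

### 5.1 Projectively minimal surfaces

The wedge product makes $\Lambda^2\mathbb R^4$ into $\mathbb R^{3,3}$. Its null 2-planes are the spaces $x\wedge E$, where $x$ is a point of $\mathbb RP^3$ and $E$ is a plane through $x$. For a map $f=\mathfrak f\wedge E$, with $E=\operatorname{span}\{\mathfrak f,y_1,y_2\}$, the Legendre condition reads $d\mathfrak f\wedge y_1\wedge\mathfrak f\wedge y_2=0$. It says that $d\mathfrak f$ takes values in $E$.

So an immersion $\mathfrak f$ has a unique Legendre lift $f$, given by its tangent planes. Since being an immersion is an open condition, compactly supported variations of $\mathfrak f$ correspond, for small $t$, to compactly supported Legendre variations of $f$.

In asymptotic coordinates, $l=\mathfrak f\wedge\mathfrak f_u$ and $s=\mathfrak f\wedge\mathfrak f_v$ satisfy (1), with the functions $p,q$ of the introduction. As $\mathfrak f,\mathfrak f_u,\mathfrak f_v,\mathfrak f_{uv}$ is a basis, $l_v$ and $s_u$ are independent modulo $f$. Our assumption therefore holds with these coordinates, and $W(f)=-\varepsilon L_{\rm proj}(\mathfrak f)$ by (4).

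The Lie quadric is, by definition [2], the quadric through three consecutive asymptotic tangents $l$ along a $v$-curve. Its two reguli are thus the conics that $S$ and $S^\perp$ cut from the Plücker quadric, so $S$ is the congruence of Lie quadrics. Theorem 2 follows.

### 5.2 Lie minimal surfaces

Write $\mathbb R^{4,2}$ as the orthogonal sum of $\mathbb R^3$, a line spanned by $e$ with $\langle e,e\rangle=-1$, and a plane spanned by null vectors $e_0,e_\infty$ with $\langle e_0,e_\infty\rangle=-\frac12$. For $(\mathfrak f,\mathfrak n)\in\mathbb R^3\times S^2$ set
$$\varphi=e_0+\mathfrak f+|\mathfrak f|^2e_\infty,\qquad \psi=e+\mathfrak n+2(\mathfrak n\cdot\mathfrak f)\,e_\infty,\qquad f=\operatorname{span}\{\varphi,\psi\}.$$
This identifies $\mathbb R^3\times S^2$ with an open subset of $Z$ (see [5]), and the Legendre condition becomes $d\mathfrak f\cdot\mathfrak n=0$. As before, variations of an immersion $\mathfrak f$ correspond to Legendre variations of its lift $f$.

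In curvature line coordinates $\psi_u=-\kappa_1\varphi_u$ and $\psi_v=-\kappa_2\varphi_v$. The curvature spheres $l=\psi+\kappa_1\varphi$ and $s=\psi+\kappa_2\varphi$ then satisfy
$$l_u=\frac{\partial_u\kappa_1}{\kappa_1-\kappa_2}(l-s),\qquad s_v=\frac{\partial_v\kappa_2}{\kappa_1-\kappa_2}(l-s).$$
Modulo $f$, the vectors $l_v\equiv(\kappa_1-\kappa_2)\varphi_v$ and $s_u\equiv(\kappa_2-\kappa_1)\varphi_u$ are independent. So our assumption holds with $\varepsilon=1$, and (4) gives $W(f)=L_{\rm Lie}(\mathfrak f)$.

The Lie cyclide is the Dupin cyclide touching three consecutive curvature spheres $l$ along a $v$-curve [1]. Its two families of curvature spheres are the conics that $S$ and $S^\perp$ cut from the Lie quadric, so $S$ is the congruence of Lie cyclides. Theorem 1 follows.

## 6. An application

The multiplier $a$ also yields the Euler–Lagrange equation explicitly. Suppose that $s$ is scaled so that $\beta=0$, as in Wilczynski's normalization [8]. By (3), $a_v$ is orthogonal to $l$ and $l_v$, and $\langle a_v,l_{vv}\rangle=-\tau\langle l_v,l_v\rangle$. Differentiating $\langle a,l\rangle=p$ three times gives
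$$\langle a,l_v\rangle=p_v,\qquad\langle a,l_{vv}\rangle=p_{vv},\qquad\langle a,l_{vvv}\rangle=p_{vvv}+\tau\langle l_v,l_v\rangle .$$
Write $l_{vvv}\equiv c_2l_{vv}+c_1l_v+c_0l$ modulo $S^\perp$. Then $f$ is $W$-minimal if and only if $p$ satisfies the same equation,
$$p_{vvv}=c_2p_{vv}+c_1p_v+c_0p .$$
In the projective case this is the classical equation of projectively minimal surfaces (cf. [8], [12]).
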